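\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\lam}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\ptq}{p\times q}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\rng}{rng}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\re}{Re}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the Derkach--Dym theorem]
{A short proof of the Derkach--Dym theorem on linear fractional
transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

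\begin{abstract}
Derkach and Dym characterized the generalized Schur functions with
$\kappa_1+\kappa_2$ negative squares that have the form $T_W[\eps]$,
where $T_W$ is the linear fractional transformation based on a
generalized $J$-inner matrix function $W$ with $\kappa_1$ negative
squares and $\eps$ has $\kappa_2$ negative squares. We give a short
proof of their theorem. Completing squares in two orders shows that an
explicit quadratic form has negative index equal to $\kappa_1$ plus the
rank of the Hankel operator of $\eps$. The three conditions of the
theorem are then read off from a Schur complement of this form.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega_+$ be the open unit disc $\DD$ or the open right half plane
$\Pi_+$, let $\Omega_0$ be its boundary, and put
\[
\rho_\om(\lam)=\begin{cases}1-\lam\overline{\om}&\text{for }\DD,\\
2\pi(\lam+\overline{\om})&\text{for }\Pi_+,\end{cases}
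\qquad
J=\begin{bmatrix}I_p&0\\0&-I_q\end{bmatrix},\quad m=p+q.
\]
With meromorphic mvf's (matrix valued functions) $s$ and $W$ in
$\Omega_+$, of sizes $\ptq$ and $m\times m$, we associate the kernels
\[
\mathsf{\Lambda}^s_\om(\lam)=\frac{I_p-s(\lam)s(\om)^*}{\rho_\om(\lam)},
\qquad
\mathsf{K}^W_\om(\lam)=\frac{J-W(\lam)JW(\om)^*}{\rho_\om(\lam)}
\]
on their domains of holomorphy. The \emph{generalized Schur class}
$\cS_\kappa^{\ptq}$ consists of those $s$ for which $\mathsf{\Lambda}^s$
has $\kappa$ negative squares. The class $\cU_\kappa(J)$ of
\emph{generalized $J$-inner} mvf's consists of those $W$ for which
$\mathsf{K}^W$ has $\kappa$ negative squares and the nontangential limits
satisfy $WJW^*=J$ a.e.\ on $\Omega_0$. The Pontryagin space with
reproducing kernel $\mathsf{K}^W$ is denoted by $\cK(W)$, and its inner
product by $[\cdot,\cdot]$. Matrices and vectors are partitioned
conformally with $J$, as in $W=[w_{ij}]_{i,j=1}^2$ and
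$f=\col(f_1,f_2)$, and
\[
T_W[\eps]=(w_{11}\eps+w_{12})(w_{21}\eps+w_{22})^{-1}.
\]

We write $\langle f,g\rangle=\int_{\Omega_0}g^*f$ whenever the integrand
is summable or nonnegative. The measure is normalized arc length for
$\DD$ and Lebesgue measure for $\Pi_+$. The orthogonal projection of
$L_2^k$ onto a closed subspace $\cL$ is $P_\cL$; for the Hardy space
$H_2^k$ and its complement $(H_2^k)^\perp$ we write $P_+$ and $P_-$.
Functions of bounded type in $\Omega_+$ are identified with their
boundary values. For an inner $k\times k$ mvf $b$, set
\[
\cH(b)=H_2^k\ominus bH_2^k,\qquad
\cH_*(b)=(H_2^k)^\perp\ominus b^*(H_2^k)^\perp=b^*\cH(b).
\]
Both spaces have dimension $\kappa$ when $b$ is a Blaschke--Potapov
product of degree $\kappa$.

The theory of the spaces $\cK(W)$ is developed in \cite{AD86} and
\cite{ADRS}. The sets $T_W[\cS_\kappa^{\ptq}]$ serve to describe the
solutions of indefinite interpolation problems; see, e.g., \cite{BH83}
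and \cite{DD10}.

By the theorem of Kre\u{\i}n and Langer \cite{KL}, each
$s\in\cS_\kappa^{\ptq}$ can be written as
\begin{equation}\label{KL}
s=b_\ell^{-1}s_\ell=s_rb_r^{-1}
\end{equation}
with $s_\ell,s_r\in\cS_0^{\ptq}$ and Blaschke--Potapov products
$b_\ell,b_r$ of degree $\kappa$, in such a way that
$\begin{bmatrix}b_\ell&s_\ell\end{bmatrix}$ and $\col(b_r,s_r)$ have full
rank at every point of $\Omega_+$. In particular, $s$ is contractive
a.e.\ on $\Omega_0$. For any measurable contractive $\ptq$ mvf $s$ on
$\Omega_0$, define a nonnegative weight and a Hankel operator by
\[
\Delta_s=\begin{bmatrix}I_p&-s\\-s^*&I_q\end{bmatrix},\qquad
X_s:\,H_2^q\to(H_2^p)^\perp,\quad X_sh=P_-sh.
\]
If $s\in\cS_\kappa^{\ptq}$, then $X_s$ maps $\cH(b_r)$ bijectively onto
$\cH_*(b_\ell)$ (Lemma~\ref{lem:hankel}), and we put
\[
\Gamma_r=\bigl(X_s|_{\cH(b_r)}\bigr)^{-1}P_{\cH_*(b_\ell)}:\,
L_2^p\to L_2^q,\qquad
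\wt\Gamma=\begin{bmatrix}0&\Gamma_r^*\\ \Gamma_r&0\end{bmatrix}.
\]

Our purpose is to give a short proof of the following theorem of Derkach
and Dym \cite[Theorem~1.1]{DD09}. Its definite version goes back to Dym
\cite{Dym03}.

\begin{thm}\label{thm:main}
Let $\kappa_1,\kappa_2$ be nonnegative integers, let
$W\in\cU_{\kappa_1}(J)$, and let $s\in\cS_{\kappa_1+\kappa_2}^{\ptq}$ be
factored as in \eqref{KL}. In order that
$s\in T_W[\cS_{\kappa_2}^{\ptq}]$, it is necessary and sufficient that
every $f\in\cK(W)$ satisfy
\begin{enumerate}
\item[\rm(1)] $\begin{bmatrix}b_\ell&-s_\ell\end{bmatrix}f\in H_2^p$;
\smallskip
\item[\rm(2)] $\begin{bmatrix}-s_r^*&b_r^*\end{bmatrix}f\in(H_2^q)^\perp$;
\smallskip
\item[\rm(3)]
$\langle(\Delta_s+\Delta_s\wt\Gamma\Delta_s)f,f\rangle\le[f,f]$.
\end{enumerate}
\end{thm}

The function $f$ need not be in $L_2^m$. However, the functions in (1)
and (2) equal $b_\ell(\Delta_sf)_1$ and $b_r^*(\Delta_sf)_2$, so these two
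conditions together say that
\begin{equation}\label{eq:12}
\Delta_sf\in L_2^m\quad\text{and}\quad
\Delta_sf\perp b_\ell^*(H_2^p)^\perp\oplus b_rH_2^q.
\end{equation}
The left side of (3) is then the sum of
$\langle\Delta_sf,f\rangle\in[0,\infty]$ and the real number
$\langle\wt\Gamma\Delta_sf,\Delta_sf\rangle$.

We shall deduce Theorem~\ref{thm:main} from an index formula. If $R$ is a
function on a complex linear space with values in $[-\infty,\infty)$,
call a subspace \emph{$R$-negative} if $R<0$ on its nonzero vectors. Let
$\nu_-(R)$ be the supremum of the dimensions of the finite dimensional
$R$-negative subspaces. Put
\[
\cM=(H_2^p)^\perp\oplus H_2^q\subset L_2^m.
\]

\begin{thm}\label{thm:index}
Let $W\in\cU_{\kappa_1}(J)$, and let $s$ and $\eps$ be measurable
contractive $\ptq$ mvf's on $\Omega_0$ with $s=T_W[\eps]$ a.e. For
$f\in\cK(W)$ and $x\in\cM$ let
\begin{equation}\label{eq:R}
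R(f,x)=[f,f]+\|x\|^2-\langle\Delta_s(f+x),f+x\rangle
\in[-\infty,\infty).
\end{equation}
Then
\[
\nu_-(R)=\kappa_1+\rank X_\eps,
\]
where both sides may be infinite.
\end{thm}

The argument in \cite{DD09}, which is the only proof of
Theorem~\ref{thm:main} in this generality known to us, passes through
three Pontryagin spaces built from $s$: the space with kernel
$\mathsf{\Lambda}^s$ and two versions of the two-component
de~Branges--Rovnyak space (for the latter, see also \cite{Bai}). It uses
the matrix corona theorem, the extremal formula for the
de~Branges--Rovnyak norm, the continuation of kernels across $\Omega_0$,
and the theorems of \cite{ADRS} on complementation and on contractions in
Pontryagin spaces. None of these is needed here. Apart from basic Hardy
space theory, we quote only the factorization \eqref{KL}, Kronecker's
theorem, and the standard correspondence between kernels and reproducing
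kernel Pontryagin spaces.

Several ingredients are borrowed. Lemma~\ref{lem:hankel} is known (see
\cite{AAK71}, \cite{KL} and \cite[Lemma~2.3]{DD09}); a direct proof is
included. Lemma~\ref{lem:KW} combines the familiar description of
de~Branges--Rovnyak spaces as operator ranges with the Potapov--Ginzburg
transform, which is applied to $\cK(W)$ in \cite{ArD97} and
\cite[\S4.5]{DD09}. Lemma~\ref{lem:lft} is a boundary counterpart of the
kernel decomposition in \cite[\S3.3]{DD09}, and it treats $T_W$ as an
action on graphs, as in \cite{BH83}. The bordered form \eqref{eq:Phi} is
in the spirit of Potapov's fundamental matrix inequality
(cf.~\cite{KKhYu}). Counting negative squares by Schur complements is the
method of \cite{Hay} and, for singular blocks, of \cite{CHM}.

Section~\ref{sec:prelim} collects the facts on Hankel operators and
negative squares that we use. Both theorems are proved in
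Section~\ref{sec:main}. The parametrization theorem
\cite[Theorem~1.2]{DD09}, which concerns a subclass of $\cU_\kappa(J)$,
is a separate result and is not treated here.

\section{Preliminaries}\label{sec:prelim}

\subsection{The generalized Schur class and Hankel operators}
Kronecker's theorem states that, for a scalar $\varphi\in L_\infty$, the
operator $P_-\varphi|_{H_2}$ has finite rank exactly when
$\beta\varphi\in H_\infty$ for some finite Blaschke product $\beta$. See
\cite[\S1.3]{Pel} for $\DD$; the Cayley transform carries it over to
$\Pi_+$.

\begin{lem}\label{lem:hankel}
\begin{enumerate}
\item[\rm(i)] If $s\in\cS_\kappa^{\ptq}$ is factored as in \eqref{KL},
then $\ker X_s=b_rH_2^q$ and $\rng X_s=\cH_*(b_\ell)$.
\item[\rm(ii)] A $\ptq$ mvf $\eps$ of bounded type with contractive
boundary values belongs to $\cS_\kappa^{\ptq}$ if and only if
$\rank X_\eps=\kappa$.
\end{enumerate}
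\end{lem}

\begin{proof}
(i) Clearly $X_s$ vanishes on $b_rH_2^q$. If $X_sh=0$, then
\[
\col(b_r,s_r)\,b_r^{-1}h=\col(h,sh)
\]
is holomorphic in $\Omega_+$. Near each point of $\Omega_+$, some $q$
rows of $\col(b_r,s_r)$ form an invertible matrix, so $b_r^{-1}h$ is
holomorphic too. As $b_r^{-1}$ is bounded outside a compact subset of
$\Omega_+$, we get $b_r^{-1}h\in H_2^q$. Thus $\ker X_s=b_rH_2^q$ and
$\rank X_s=\kappa$. Next,
$\langle X_sh,b_\ell^*y\rangle=\langle s_\ell h,y\rangle=0$ for
$h\in H_2^q$ and $y\in(H_2^p)^\perp$. Hence
$\rng X_s\subseteq\cH_*(b_\ell)$, and both spaces have dimension
$\kappa$.

(ii) By (i), it suffices to show that $\mathsf{\Lambda}^\eps$ has
finitely many negative squares when $X_\eps$ has finite rank.
Kronecker's theorem, applied to each entry, gives a scalar finite
Blaschke product $\beta$ with $\beta\eps\in\cS_0^{\ptq}$. Then
\[
\beta(\lam)\mathsf{\Lambda}^\eps_\om(\lam)\overline{\beta(\om)}
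=\mathsf{\Lambda}^{\beta\eps}_\om(\lam)
-\mathsf{\Lambda}^{\beta}_\om(\lam)I_p
\]
is a positive kernel minus a kernel of finite rank.
\end{proof}

For any measurable contractive $s$ and any $x\in\cM$,
\begin{equation}\label{eq:X}
\|x\|^2-\langle\Delta_sx,x\rangle=2\re\langle X_sx_2,x_1\rangle
=\langle\wt X_sx,x\rangle,\qquad
\wt X_s=\begin{bmatrix}0&X_s\\X_s^*&0\end{bmatrix}.
\end{equation}
This form is negative on the subspace
\[
\cN_s=\{\col(-X_sh,h):\,h\in H_2^q\ominus\ker X_s\}
\]
of dimension $\rank X_s$. It vanishes on the subspace $\{x:X_sx_2=0\}$,
whose codimension is $\rank X_s$. Therefore its negative index is
\begin{equation}\label{eq:rank}
\nu_-(\wt X_s)=\rank X_s.
\end{equation}

\subsection{Negative squares and reproducing kernels}\label{sub:neg}
We use three elementary properties of $\nu_-$.
\begin{enumerate}
\item[(N1)] If $R_1(v)\ge R_2(Lv)$ for all $v$, where $L$ is linear and
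$R_2(0)=0$, then $\nu_-(R_1)\le\nu_-(R_2)$. Indeed, $L$ maps each
$R_1$-negative subspace injectively onto an $R_2$-negative one.
\item[(N2)] For finite valued Hermitian forms, $\nu_-$ is additive over
direct sums. This follows from Sylvester's law of inertia on products of
finite dimensional subspaces.
\item[(N3)] A bounded Hermitian form has the same $\nu_-$ as its
restriction to a dense subspace, because a negative definite Gram matrix
stays negative definite under small perturbations.
\end{enumerate}

A Hermitian kernel with $\kappa$ negative squares on a set is the
reproducing kernel of exactly one Pontryagin space of functions on that
set, and this space has negative index $\kappa$. If the kernel is
holomorphic in $\lam$ and $\overline\om$ on a domain, then the elements
of the space are holomorphic there \cite[\S1.1]{ADRS}. In that case, by
continuity, deleting countably many points from the domain affects
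neither $\kappa$ nor the space.

\section{The class $\cU_\kappa(J)$ and the index formula}\label{sec:main}

Throughout this section $W\in\cU_{\kappa_1}(J)$. Almost everywhere on
$\Omega_0$ we have $W^{-1}=JW^*J$, and hence $W^*JW=J$ and
$\|W^{-1}\|=\|W\|$. Let $\chi_n$ be the indicator function of the set
$\{\mu\in\Omega_0:\|W(\mu)\|\le n\}$. Then
\[
\cT=\bigcup_{n\ge1}\chi_nL_2^m
\]
is a dense subspace of $L_2^m$.

\subsection{The space $\cK(W)$ on the boundary}
The first lemma is the reproducing property of $\mathsf{K}^W$, with point
evaluations replaced by integration against elements of $\cT$.

\begin{lem}\label{lem:KW}
The mvf $W$ and all $f\in\cK(W)$ are of bounded type, and
$\chi_nf\in L_2^m$ for every $n$. There is a linear map $g\mapsto k_g$
from $\cT$ into $\cK(W)$ such that
\begin{align}
[f,k_g]&=\langle f,g\rangle\quad\text{for all }f\in\cK(W),
\label{eq:k1}\\
[k_g,k_g]&=\langle JP_+g,g\rangle-\langle JP_+W^*g,W^*g\rangle.
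\label{eq:k2}
\end{align}
\end{lem}

\begin{proof}
Direct multiplication gives
\begin{gather*}
J-W(\lam)JW(\om)^*=A(\lam)A(\om)^*-C(\lam)C(\om)^*,\\
A=\begin{bmatrix}I_p&w_{12}\\0&w_{22}\end{bmatrix},\qquad
C=\begin{bmatrix}w_{11}&0\\w_{21}&I_q\end{bmatrix}.
\end{gather*}
Since $w_{22}w_{22}^*=I_q+w_{21}w_{21}^*$ a.e.\ on $\Omega_0$, we have
$\det A\not\equiv0$. Therefore
\[
S=A^{-1}C=\begin{bmatrix}
w_{11}-w_{12}w_{22}^{-1}w_{21}&-w_{12}w_{22}^{-1}\\
w_{22}^{-1}w_{21}&w_{22}^{-1}\end{bmatrix}
\]
belongs to $\cS_{\kappa_1}^{m\times m}$ and is unitary a.e.\ on
$\Omega_0$. By \eqref{KL}, $S=B^{-1}U$, where $B$ is a finite
Blaschke--Potapov product and $U$ is inner. The entries of $W$ are
rational expressions in those of $S$, so $W$ is of bounded type. So is
$E=AB^{-1}$. Moreover, $\chi_nE$ is bounded on $\Omega_0$, and $A=EB$,
$C=EU$.

Consider the selfadjoint operator
\[
G=BP_+B^*-UP_+U^*=P_{\cH(U)}-P_{\cH(B)}
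\]
on $L_2^m$. Its range lies in $H_2^m$. Since $\dim\cH(B)<\infty$, the
operator $G^2-G$ has finite rank. Hence $G$ has finite spectrum, and its
negative eigenvalues have finite multiplicity. Thus $\rng G$ is the
finite orthogonal sum of the eigenspaces with eigenvalues $t\ne0$, and on
each of them the inner product $(Gu,Gv)\mapsto\langle Gu,v\rangle$ is
$t^{-1}$ times the standard one. Consequently $E\rng G$ is a Pontryagin
space with respect to
\[
[EGu,EGv]=\langle Gu,v\rangle\qquad(u,v\in L_2^m).
\]
Let $\om\in\Omega_+$ be a point of holomorphy of $W$ and $B^{-1}$, let
$\xi\in\CC^m$, and take $v=E(\om)^*\xi/\rho_\om$. By Cauchy's formula,
\[
EGv=E\,\frac{BB(\om)^*-UU(\om)^*}{\rho_\om}\,E(\om)^*\xi
=\mathsf{K}^W_\om\xi,\qquad
[EGu,EGv]=\xi^*(EGu)(\om).
\]
So this space has reproducing kernel $\mathsf{K}^W$ and coincides with
$\cK(W)$. The assertions about $f$ follow.

For $g\in\cT$ we have $E^*g\in L_2^m$, and we set $k_g=EGE^*g$. Then
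$[EGu,k_g]=\langle Gu,E^*g\rangle=\langle EGu,g\rangle$, which is
\eqref{eq:k1}. Also
\[
[k_g,k_g]=\langle GE^*g,E^*g\rangle=\|P_+A^*g\|^2-\|P_+C^*g\|^2.
\]
This is \eqref{eq:k2}, because $A^*g=\col(g_1,(W^*g)_2)$ and
$C^*g=\col((W^*g)_1,g_2)$.
\end{proof}

\subsection{Linear fractional transformations}
For a measurable contractive $s$, define a bounded Hermitian form on
$L_2^m$ by
\[
Q_s(h)=\langle\Delta_sh,h\rangle-\|P_\cM\Delta_sh\|^2.
\]

\begin{lem}\label{lem:lft}
Let $s$ and $\eps$ be as in Theorem~\ref{thm:index}. There is a linear
bijection $h\mapsto h'$ of $\cT$ such that
\[
Q_s(h)=[k_g,k_g]+Q_\eps(h'),\qquad\text{where }g=\Delta_sh.
\]
\end{lem}

\begin{proof}
Let $u=\col(I_p,s^*)h_1$ and $v=\col(s,I_q)h_2$. Pointwise on $\Omega_0$,
\[
g=J(u-v)\quad\text{and}\quad h^*\Delta_sh=g_1^*g_1-v^*Jv.
\]
Since $\|P_\cM g\|^2=\|P_-g_1\|^2+\|P_+g_2\|^2$, it follows that
\begin{equation}\label{eq:Q}
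Q_s(h)=\langle JP_+g,g\rangle-\langle Jv,v\rangle.
\end{equation}

At almost every point of $\Omega_0$, the relation $s=T_W[\eps]$ says that
the matrix $W$ maps $\rng\col(\eps,I_q)$ onto $\rng\col(s,I_q)$. The
$J$-orthogonal complements of these subspaces of $\CC^m$ are
$\rng\col(I_p,\eps^*)$ and $\rng\col(I_p,s^*)$, and $W$ maps the first
onto the second because it is $J$-unitary. Hence the equations
\[
W^{-1}u=\col(I_p,\eps^*)h_1',\qquad W^{-1}v=\col(\eps,I_q)h_2'
\]
define a pointwise linear bijection $h\mapsto h'$. It maps $\chi_nL_2^m$
onto itself, since $\chi_nW^{\pm1}$ are bounded. Furthermore,
\[
\Delta_\eps h'=JW^{-1}(u-v)=W^*g,\qquad
\langle JW^{-1}v,W^{-1}v\rangle=\langle Jv,v\rangle.
\]
Thus \eqref{eq:Q}, written for $\eps$ and $h'$, reads
\[
Q_\eps(h')=\langle JP_+W^*g,W^*g\rangle-\langle Jv,v\rangle.
\]
Subtract this from \eqref{eq:Q} and use \eqref{eq:k2}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:index}}
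We compute in two ways the negative index of the finite valued Hermitian
form
\begin{equation}\label{eq:Phi}
\Phi(f,x,h)=[f,f]+\|x\|^2-2\re\langle f+x,\Delta_sh\rangle
+\langle\Delta_sh,h\rangle
\end{equation}
on $\cK(W)\times\cM\times\cT$.

First complete the square in $h$. Since
$(f+x-h)^*\Delta_s(f+x-h)\ge0$ a.e., we have $\Phi(f,x,h)\ge R(f,x)$, and
so $\nu_-(\Phi)\le\nu_-(R)$ by (N1). On the other hand, the Hermitian
forms
\[
R_n(f,x):=\Phi(f,x,\chi_n(f+x))
=[f,f]+\|x\|^2-\langle\chi_n\Delta_s(f+x),f+x\rangle
\]
decrease to $R(f,x)$ by monotone convergence. In a finite dimensional
$R$-negative subspace, the open sets $\{R_n<0\}$ therefore increase and
cover the unit sphere. By compactness, the subspace is $R_n$-negative for
some $n$. As $\nu_-(R_n)\le\nu_-(\Phi)$ by (N1), we conclude that
$\nu_-(R)=\nu_-(\Phi)$.

Now complete the squares in $f$ and $x$. With $g=\Delta_sh$, formula
\eqref{eq:k1} and Lemma~\ref{lem:lft} give
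\[
\Phi(f,x,h)=[f-k_g,f-k_g]+\|x-P_\cM g\|^2+Q_\eps(h').
\]
The map $(f,x,h)\mapsto(f-k_g,\,x-P_\cM g,\,h')$ is a linear bijection of
$\cK(W)\times\cM\times\cT$. Hence, by (N2) and (N3),
\begin{equation}\label{eq:count}
\nu_-(R)=\kappa_1+\nu_-(Q_\eps).
\end{equation}

To evaluate $\nu_-(Q_\eps)$, which does not depend on $W$, apply
\eqref{eq:count} with $I_m$ in place of $W$ and $\eps$ in place of $s$.
Since $\cK(I_m)=\{0\}$, the form $R$ is then
$\langle\wt X_\eps x,x\rangle$ by \eqref{eq:X}. Thus
$\nu_-(Q_\eps)=\rank X_\eps$ by \eqref{eq:rank}.
\qed

\subsection{Proof of Theorem~\ref{thm:main}}
Put $\kappa=\kappa_1+\kappa_2$. The mvf $\col(a,d)=W^{-1}\col(s,I_q)$ is
of bounded type. Almost everywhere on $\Omega_0$ it has rank $q$ and
satisfies
\[
a^*a-d^*d=s^*s-I_q\le0.
\]
Hence $d$ is invertible a.e., and $\eps=ad^{-1}$ is of bounded type with
contractive boundary values. The equation $s=T_W[\wt\eps\,]$ means that
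$\col(\wt\eps,I_q)=\col(a,d)c$ for some $c$ with $\det c\not\equiv0$, so
its unique meromorphic solution is $\wt\eps=\eps$. By
Lemma~\ref{lem:hankel}(ii) and Theorem~\ref{thm:index},
\begin{equation}\label{eq:equiv}
s\in T_W[\cS_{\kappa_2}^{\ptq}]
\iff\rank X_\eps=\kappa_2\iff\nu_-(R)=\kappa.
\end{equation}

Next we take the Schur complement of $R(0,x)=\langle\wt X_sx,x\rangle$ in
$R$. By Lemma~\ref{lem:hankel}(i), the space $\cM$ is the orthogonal sum
of
\[
\rng\wt X_s=\cH_*(b_\ell)\oplus\cH(b_r)\quad\text{and}\quad
\ker\wt X_s=b_\ell^*(H_2^p)^\perp\oplus b_rH_2^q.
\]
The first summand contains $\rng\wt\Gamma$ and the $\kappa$-dimensional
negative subspace $\cN_s$. By the definition of $\Gamma_r$, the product
$\wt X_s\wt\Gamma$ is the orthogonal projection of $L_2^m$ onto this
summand.

Suppose that $f\in\cK(W)$ and $\langle\Delta_sf,f\rangle<\infty$. Then
$\Delta_sf\in L_2^m$, since $\Delta_s^2\le2\Delta_s$, and we may put
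\begin{gather*}
y_f=\wt\Gamma\Delta_sf,\qquad z_f=P_{\ker\wt X_s}\Delta_sf,\\
\delta(f)=[f,f]-\langle\Delta_sf,f\rangle
-\langle\wt\Gamma\Delta_sf,\Delta_sf\rangle.
\end{gather*}
For such $f$, conditions (1) and (2) together mean that $z_f=0$, by
\eqref{eq:12}, and (3) means that $\delta(f)\ge0$. Since
$P_\cM\Delta_sf=\wt X_sy_f+z_f$ and
$\langle\wt X_sy_f,y_f\rangle=\langle\Delta_sf,y_f\rangle$, expanding
\eqref{eq:R} gives
\begin{equation}\label{eq:schur}
R(f,x)=\delta(f)-2\re\langle z_f,x\rangle
+\langle\wt X_s(x-y_f),x-y_f\rangle.
\end{equation}

\emph{Necessity.} Let $s\in T_W[\cS_{\kappa_2}^{\ptq}]$, so that
$\nu_-(R)=\kappa$, and let $f\in\cK(W)$, $f\ne0$. If
$\langle\Delta_sf,f\rangle=\infty$, then $R(\zeta f,x)=-\infty$ for all
scalars $\zeta\ne0$ and all $x\in\cM$. The $(\kappa+1)$-dimensional space
$\CC f\times\cN_s$ would then be $R$-negative, which is impossible. So
\eqref{eq:schur} applies. Fix $t>0$. For $\zeta\in\CC$ and $x\in\cN_s$ it
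yields
\[
R\bigl(\zeta f,\ \zeta(y_f+tz_f)+x\bigr)
=|\zeta|^2\bigl(\delta(f)-2t\|z_f\|^2\bigr)+\langle\wt X_sx,x\rangle.
\]
The arguments on the left form a space of dimension $\kappa+1$, which
cannot be $R$-negative. Therefore $\delta(f)\ge2t\|z_f\|^2$ for every
$t>0$. Thus $z_f=0$ and $\delta(f)\ge0$, and (1)--(3) hold.

\emph{Sufficiency.} If (1)--(3) hold, then every $f\in\cK(W)$ satisfies
$\langle\Delta_sf,f\rangle<\infty$, $z_f=0$ and $\delta(f)\ge0$. By
\eqref{eq:schur},
\[
R(f,x)\ge\langle\wt X_s(x-y_f),x-y_f\rangle,
\]
so $\nu_-(R)\le\kappa$ by (N1) and \eqref{eq:rank}. Equality holds
because $\{0\}\times\cN_s$ is $R$-negative. By \eqref{eq:equiv},
$s\in T_W[\cS_{\kappa_2}^{\ptq}]$.
\qed

\end{document}
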